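\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\clc}{\mathcal{C}}
\newcommand{\cle}{\mathcal{E}}
\newcommand{\cll}{\mathcal{L}}
\newcommand{\cls}{\mathcal{S}}
\newcommand{\eps}{\epsilon}
\newcommand{\HGI}{\mathrm{HGI}}

\begin{document}

\title[A Drift Proof of HGI Performance]{A Drift Proof of HGI Performance in
Heavy Traffic for Resource Sharing Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Budhiraja and Johnson (2020) constructed threshold policies for resource
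sharing networks whose discounted and long time average costs converge, in
heavy traffic, to the Hierarchical Greedy Ideal performance of Harrison et al.
(2014). We give a short proof of both results, for the same policies and under
the same conditions. The main step is a change of the queue length variable
that removes the interruptions of service from the drift. One elementary drift
inequality then gives both the uniform moment bounds and the minimization of
the holding cost. No sample path large deviation estimates, excursion
decompositions or occupation measures are needed. The proof also covers a wider
range of thresholds.
\end{abstract}
\maketitle

\section{Introduction}

Harrison, Mandayam, Shah and Yang \cite{HMSY} posed a control problem for the
resource sharing networks of Massouli\'e and Roberts \cite{MR}. In these
networks $J$ types of jobs compete for $I$ resources, and a job in service
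draws the same flow rate from every resource that its type requires. The
problem is to find simple allocation rules whose holding costs approach, in
heavy traffic, a benchmark called the \emph{Hierarchical Greedy Ideal} (HGI).
The benchmark describes a system in which (I) a resource loses capacity only
when it has no work, and (II) the work present is always held in the cheapest
possible configuration of queues.

Budhiraja and Johnson \cite{BJ} proved that an explicit threshold policy
attains the benchmark, for the discounted and for the long time average cost.
They assume exponential interarrival times and job sizes, local traffic at
every resource (as in \cite{KKLW}), a heavy traffic and stability condition,
and the existence of a \emph{viable ranking} of the job-types. Their proof
follows the method of Bell and Williams \cite{BW}. It estimates several
families of excursions by large deviations, builds a Lyapunov function from
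exponential moments of hitting times, and identifies the limits of random
occupation measures on path space. In \cite{BJ2} the same authors treat a
different policy, without the ranking and with general distributions, again by
large deviations and excursions. We do not consider that extension. Our purpose
is to give a simpler proof of the two main theorems of \cite{BJ}, which are
contained in Theorems \ref{thm:erg} and \ref{thm:disc} below.

The difficulty comes from the following feature of the policy. A queue that
falls below a lower threshold is switched off until it has climbed back to an
upper threshold. Meanwhile its share of the capacity is wasted. The workload
can thus have a positive drift of order one however large it is, whereas the
drift that stabilizes it is only of order $1/r$, where $r$ is the scaling
parameter. So a drift criterion cannot be applied directly to the workload.

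We replace each queue length by an \emph{effective queue length}, which is a
smoothed reflection of the queue length about the midpoint of the thresholds
and is frozen while the queue is off (Lemma \ref{lem:U}). Up to a negligible
error, its drift is at most the drift that the queue would have if it were
never switched off. Sums of effective queue lengths, and minima of such sums,
then satisfy a pointwise drift condition. A single lemma gives the moment
bounds and property (II), and Dynkin's formula bounds the time spent off, which
gives property (I). The average cost is handled by cutting time into blocks of
fixed length.

Several ingredients are known. The exchange argument in Section
\ref{sec:cost}, the computation in Section \ref{sec:rates} and the comparison
with the Skorohod map in Proposition \ref{prop:approx} are condensed from
\cite{BJ}, and are proved here in full. Lemma \ref{lem:drift} is a variant of
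Hajek's drift bound \cite{Haj}. Bounds of this kind were used for state space
collapse in \cite{ES} and for fair bandwidth sharing in \cite{STZ}. Adding a
small corrector to a test function is the perturbed test function method
\cite{Kus}, and Meyn \cite{Mey} modifies queue length variables near the
boundary in order to obtain drift inequalities. Thresholds of logarithmic size
appear in \cite{BW}. The contribution of this paper is the corrector of Lemma
\ref{lem:U} and the reduction that it makes possible. Apart from textbook facts
on Markov chains and reflected Brownian motion, we use only the martingale
functional central limit theorem and the ergodic theorem.

Sections \ref{sec:back}--\ref{sec:policy} describe the model, the benchmark,
the policy and the results. Sections \ref{sec:cost} and \ref{sec:rates} contain
one deterministic lemma each. Section \ref{sec:drift} proves the drift
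estimates, Section \ref{sec:diff} the diffusion approximation, and Section
\ref{sec:proofs} the two theorems.

We write $\NN_n\doteq\{1,\dots,n\}$, $e_j$ for the $j$-th unit vector, and
$\iota(t)\doteq t$. Inequalities, maxima and suprema of vectors are taken
coordinatewise. The parameter $r$ tends to infinity along an arbitrary
sequence, and estimates are asserted for all sufficiently large $r$. The
notation $A\lesssim B$, or $A=O(B)$, refers to a constant that does not depend
on $r$, on the state, or on any time variable. Numbered statements of \cite{BJ}
refer to the arXiv version of October 2017.

\section{General Background}\label{sec:back}

Let $K$ be an $I\times J$ matrix of zeros and ones with distinct nonzero
columns $K_j$. Type $j$ uses the resources in $N_j\doteq\{i:K_{ij}=1\}$, and
resource $i$ serves the types in $R_i\doteq\{j:K_{ij}=1\}$. The vector of
capacities is $C$.

\begin{condition}\label{cond:local}
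For each $i\in\NN_I$ there is a type $\check j(i)$ with
$N_{\check j(i)}=\{i\}$.
\end{condition}

These types are called \emph{local}, and $\cls^1$ is the set of them. In the
$r$-th network let $A^r_j$, $S^r_j$, $j\in\NN_J$, be independent Poisson
processes with rates $\lambda^r_j$, $\mu^r_j$, and put
$\varrho^r_j\doteq\lambda^r_j/\mu^r_j$.

\begin{condition}\label{cond:HT}
We have $\lambda^r_j\to\lambda_j\in(0,\infty)$ and
$\mu^r_j\to\mu_j\in(0,\infty)$. With $\varrho_j\doteq\lambda_j/\mu_j$, we have
$K\varrho^r<C=K\varrho$ and
$v^r\doteq r(C-K\varrho^r)\to v^*\in(0,\infty)^I$.
\end{condition}

A policy chooses, without anticipation, flow rates $x(t)\in\RR^J_+$ such that
$Kx(t)\le C$ and the queue lengths
\[
Q^r_j(t)=q^r_j+A^r_j(t)-S^r_j(B^r_j(t)),\qquad
B^r(t)\doteq\int_0^tx(u)\,du,
\]
stay nonnegative. The initial state $q^r$ is deterministic. Define matrices
$G^r$ and $G$ by $G^r_{ij}\doteq K_{ij}/\mu^r_j$ and
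$G_{ij}\doteq K_{ij}/\mu_j$. The scaled queue lengths and workloads are
\[
\hat q^r\doteq q^r/r,\qquad \hat Q^r(t)\doteq Q^r(r^2t)/r,\qquad
\hat W^r(t)\doteq G^r\hat Q^r(t).
\]
Given holding costs $h\in(0,\infty)^J$ and a discount rate $\theta>0$, the two
cost criteria are
\[
J^r_D(B^r,q^r)\doteq\int_0^\infty e^{-\theta t}E[h\cdot\hat Q^r(t)]\,dt,\qquad
J^r_E(B^r,q^r)\doteq\limsup_{T\to\infty}\frac1T\int_0^TE[h\cdot\hat Q^r(t)]\,dt.
\]

\section{Hierarchical Greedy Ideal}

The least cost of holding a workload $w\in\RR^I_+$ is
\[
\clc(w)\doteq\min\{h\cdot q:\ q\in\RR^J_+,\ Gq=w\}.
\]
The feasible set is compact, and it is nonempty by Condition \ref{cond:local}.
For $w\in\RR^I_+$ and a c\`adl\`ag path $f$ in $\RR^I$ with $f(0)=0$, the
Skorohod map with normal reflection is given by
\begin{equation}\label{eq:Gamma}
\Gamma(w+f)(t)=\big(w+f(t)\big)\vee\sup_{0\le u\le t}\big(f(t)-f(u)\big).
\end{equation}
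It is Lipschitz for the supremum norm on each interval $[0,T]$. Let $\xi$ be a
Brownian motion started at $0$ with drift $-v^*$ and covariance matrix
\[
\Sigma\doteq K\,\mathrm{Diag}(2\varrho_j/\mu_j)\,K'
=G\,\mathrm{Diag}(2\lambda_j)\,G'.
\]
The reflected Brownian motion $\check W^w\doteq\Gamma(w+\xi)$ has a unique
invariant law $\pi$ \cite{HW}. The benchmarks are
\[
\HGI_D(w)\doteq\int_0^\infty e^{-\theta t}E\,\clc(\check W^w(t))\,dt,\qquad
\HGI_E\doteq\int\clc\,d\pi .
\]

\section{Control Policy and Convergence to HGI}\label{sec:policy}

Type $j$ is \emph{primary} if $\clc(Ge_j)<h_j$ and \emph{secondary} otherwise.
Denote these two sets of types by $\cls^p$ and $\cls^s$. Local types are
secondary, since for them $e_j$ is the only feasible vector. Put
$\cls^m\doteq\cls^s\setminus\cls^1$ and $m\doteq|\cls^m|$. A set $M$ of types
\emph{covers} type $l$ if $N_l\subset\bigcup_{j\in M}N_j$. The following
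combines Definitions 4.1--4.3 of \cite{BJ}.

\begin{definition}\label{def:rank}
A bijection $\rho:\NN_m\to\cls^m$ is a \emph{viable ranking} if
\begin{equation}\label{eq:rank}
\mu_{\rho(k)}h_{\rho(k)}+\clc\Big(\sum_{j\in M}K_j-K_{\rho(k)}\Big)
\le\clc\Big(\sum_{j\in M}K_j\Big)
\end{equation}
whenever $k\in\NN_m$ and $M\subset\cls^s\setminus\{\rho(1),\dots,\rho(k)\}$ is
a minimal set covering $\rho(k)$ that covers none of
$\rho(1),\dots,\rho(k-1)$.
\end{definition}

\begin{condition}\label{cond:rank}
A viable ranking exists.
\end{condition}

We fix one, and set $\zeta^k_i\doteq R_i\setminus\{\rho(1),\dots,\rho(k)\}$ for
$k\in\NN_m$.

\subsection{Resource Allocation Policy}
Choose integer thresholds $1\le a_r\le b_r$ such that
\begin{equation}\label{eq:thr}
b_r/r\to0,\qquad (b_r-a_r)/\log r\to\infty .
\end{equation}
For a queue length vector $q$, let $\sigma\doteq\{j:q_j\ge b_r\}$ be the set of
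\emph{stocked} types and let $\varpi\doteq\bigcup_{j\in\sigma}N_j$. Call
$\rho(k)$ \emph{outranked} if $\zeta^k_i\cap\sigma\ne\emptyset$ for every
$i\in N_{\rho(k)}$.

\begin{definition}\label{def:policy}
Let $\delta\doteq\min_j\varrho_j/(2J)$ and $\nu\doteq2^{-m-2}\delta$. Define
$y=y(q)\doteq\varrho+d$, where
\begin{align*}
d_j&\doteq\begin{cases}\delta,&j\in\sigma,\\
-\nu/(2J),&j\notin\sigma,\end{cases}&&j\in\cls^p,\\
d_{\rho(k)}&\doteq\begin{cases}-2^k\nu,&\rho(k)\text{ outranked},\\
2^k\nu,&\rho(k)\text{ stocked and not outranked},\\
-2^{-k}\nu,&\text{otherwise},\end{cases}&&k\in\NN_m,\\
d_{\check j(i)}&\doteq\begin{cases}
-\sum_{l\in R_i\setminus\{\check j(i)\}}d_l,&i\in\varpi,\\
-\delta,&i\notin\varpi,\end{cases}&&i\in\NN_I.
\end{align*}
Each type has a switch $\cle^r_j(t)\in\{0,1\}$, with
$\cle^r_j(0)=1_{\{q^r_j<a_r\}}$. It moves to $1$ (\emph{off}) when $Q^r_j$
falls below $a_r$, and returns to $0$ (\emph{on}) when $Q^r_j$ next reaches
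$b_r$. The flow rates are $x_j(t)\doteq y_j(Q^r(t))\,(1-\cle^r_j(t))$.
\end{definition}

Lemma \ref{lem:rates}(b) shows that these rates are feasible. The policy of
\cite[Definition 4.5]{BJ} is the case $a_r=\lceil c_1r^\alpha\rceil$,
$b_r=\lceil c_2r^\alpha\rceil$, with $0<c_1<c_2$ and $0<\alpha<1/2$. This
choice satisfies \eqref{eq:thr}, in fact for every $\alpha\in(0,1)$.

\subsection{Main Results}
From now on Conditions \ref{cond:local}, \ref{cond:HT} and \ref{cond:rank} are
in force and $B^r$ is given by Definition \ref{def:policy}. The following
statements contain Theorems 4.7 and 4.8 of \cite{BJ}.

\begin{theorem}\label{thm:erg}
If $\sup_r|\hat q^r|<\infty$, then for every sequence $t_r\to\infty$,
\[
\frac1{t_r}\int_0^{t_r}h\cdot\hat Q^r(t)\,dt\to\HGI_E\quad\text{in }L^1 .
\]
Moreover $J^r_E(B^r,q^r)\to\HGI_E$.
\end{theorem}

\begin{theorem}\label{thm:disc}
If $\hat q^r\to q_0$, then $J^r_D(B^r,q^r)\to\HGI_D(Gq_0)$.
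\end{theorem}

In both cases $\sup_r|\hat q^r|<\infty$, which we assume for the rest of the
paper.

\section{A Property of the Workload Cost Function}\label{sec:cost}

For $q\in\RR^J_+$ put
\[
\Psi(q)\doteq\sum_{j\in\cls^p}q_j
+\sum_{k=1}^m\ \min_{i\in N_{\rho(k)}}\sum_{j\in\zeta^k_i}q_j .
\]

\begin{lemma}\label{lem:cost}
The function $\clc$ is Lipschitz, and
$0\le h\cdot q-\clc(Gq)\lesssim\Psi(q)$ on $\RR^J_+$.
\end{lemma}

\begin{proof}
If $Gq=w$ and $\Psi(q)=0$, then the primary coordinates of $q$ vanish and
\[
\frac{q_{\rho(k)}}{\mu_{\rho(k)}}
=\min_{i\in N_{\rho(k)}}\Big(w_i-\sum_{l<k}G_{i\rho(l)}q_{\rho(l)}\Big),
\qquad k\in\NN_m .
\]
The local coordinates are then fixed by $Gq=w$. So for each $w$ there is at
most one such $q$, and it is given by a Lipschitz function of $w$.

Next, among the minimizers for $\clc(w)$, take $q$ with
$(q_{\rho(1)},\dots,q_{\rho(m)})$ lexicographically largest. We claim that
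$\Psi(q)=0$. If $q_j>0$ for a primary $j$, replacing $q_je_j$ by $q_j$ times a
minimizer for $\clc(Ge_j)$ would lower the cost. So the primary coordinates
vanish. Suppose that one of the minima in $\Psi(q)$ is positive, and let $k$ be
the first such index. Then $\{j:q_j>0\}\setminus\{\rho(1),\dots,\rho(k)\}$
covers $\rho(k)$, and it covers no $\rho(l)$ with $l<k$ because the $l$-th
minimum is zero. It therefore contains a set $M$ as in Definition
\ref{def:rank}. Let $\bar q$ be a minimizer for
$\clc(\sum_{j\in M}K_j-K_{\rho(k)})$ and put
\[
p\doteq\mu_{\rho(k)}e_{\rho(k)}+\bar q-\sum_{j\in M}\mu_je_j .
\]
Then $Gp=0$, and \eqref{eq:rank} gives
$h\cdot p\le\clc(\sum_{j\in M}K_j)-\sum_{j\in M}\mu_jh_j\le0$. Hence $q+\eps p$
is a minimizer for small $\eps>0$. It is lexicographically larger than $q$,
since $p_{\rho(l)}\ge0$ for $l<k$ and $p_{\rho(k)}>0$. This contradiction
proves the claim.

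It follows that $\clc$ is Lipschitz and that the Lipschitz function
$h\cdot q-\clc(Gq)$ vanishes on $\{\Psi=0\}$. Any $q\in\RR^J_+$ is within
$\ell^1$ distance $\Psi(q)$ of this set: put to zero its primary coordinates
and, for each $k$, its coordinates in a minimizing $\zeta^k_i$.
\end{proof}

\section{Properties of the Rate Allocation Policy}\label{sec:rates}

\begin{lemma}\label{lem:rates}
Let $\kappa\doteq2^{-m}\nu/(2J)$. For every $q$ the following hold.
\begin{enumerate}
\item[(a)] If $j\notin\sigma$, then $d_j\le-\kappa$.
\item[(b)] $0\le y\le2\varrho$ and $Ky\le C$, with $(Ky)_i=C_i$ for
$i\in\varpi$.
\item[(c)] If $\rho(k)$ is outranked, then
$\sum_{j\in\zeta^k_i}d_j\ge2\nu$ for all $i\in N_{\rho(k)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use $|d_{\rho(l)}|\le2^l\nu$ and $2^k-\sum_{1\le l<k}2^l=2$.

(a) This is immediate from the definition unless $j=\check j(i)$ with
$i\in\varpi$. In that case $-d_j=\sum_{l\in R_i\setminus\{j\}}d_l$, and the
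unstocked primary types contribute at least $-\nu/2$ to this sum. If $R_i$
contains a stocked primary type, then
$-d_j\ge(2^{m+2}-\sum_{l=1}^m2^l-\frac12)\nu\ge\nu$. Otherwise there is a
largest $k$ with $\rho(k)\in R_i\cap\sigma$. For $l\ge k$ we have
$\zeta^l_i\cap\sigma=\emptyset$, so $\rho(l)$ is not outranked if it lies in
$R_i$. Hence
\[
-d_j\ge\Big(2^k-\sum_{1\le l<k}2^l-\sum_{l>k}2^{-l}-\frac12\Big)\nu\ge\nu .
\]

(b) We have $|d_j|\le\delta$ for nonlocal $j$, and so
$|d_j|\le J\delta\le\varrho_j/2$ for all $j$. Also $(Kd)_i=0$ for $i\in\varpi$
by definition, and $(Kd)_i<0$ for $i\notin\varpi$ by (a).

(c) Here $i\in\varpi$, so $(Kd)_i=0$, that is,
$\sum_{j\in\zeta^k_i}d_j=2^k\nu-\sum_{l<k}K_{i\rho(l)}d_{\rho(l)}\ge2\nu$.
\end{proof}

\section{Drift Estimates}\label{sec:drift}

The pair $X^r\doteq(Q^r,\cle^r)$ is a Markov chain on the states $(q,z)$ such
that $q_j\ge a_r$ when $z_j=0$ and $q_j<b_r$ when $z_j=1$. The coordinate $q_j$
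goes up by one at rate $\lambda^r_j$ and down by one at rate
$\mu^r_jy_j(1-z_j)$, and $z_j$ is updated as in Definition \ref{def:policy}.
The total jump rate is bounded uniformly in $r$. We write $\cll$ for the
generator.

\subsection{Effective queue lengths}
Fix $\eta>0$ with $\varrho_j-\kappa<e^{-2\eta}\varrho_j$ for all $j$. By Lemma
\ref{lem:rates}(a), for large $r$,
\begin{equation}\label{eq:under}
y_j\le e^{-2\eta}\varrho^r_j\qquad\text{whenever }q_j<b_r .
\end{equation}
Put $\eps_r\doteq e^{-\eta(b_r-a_r)}$, so that $r\eps_r\to0$ by
\eqref{eq:thr}. The \emph{effective queue length} of type $j$ is
\[
U_j(q,z)\doteq\begin{cases}g(q_j),&z_j=0,\\ g(b_r),&z_j=1,\end{cases}
\qquad\text{where}\quad
g(n)\doteq\frac1\eta\log\big(e^{\eta n}+e^{\eta(a_r+b_r-1-n)}\big).
\]
The point of this choice is that $g(a_r-1)=g(b_r)$: the function takes the same
value where a queue is switched off and where it is switched on.

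\begin{lemma}\label{lem:U}
We have $q_j\le U_j\le(q_j\vee b_r)+\eta^{-1}$, and a transition changes $U_j$
by at most one. There is a constant $c_0$ such that, in every state,
\begin{align}
\cll(U_j-q_j)&\le c_0\eps_r-\lambda^r_jz_j,\label{eq:U1}\\
\cll U_j&\le c_0\eps_r+\lambda^r_j-\mu^r_jy_j .\label{eq:U2}
\end{align}
\end{lemma}

\begin{proof}
The bounds on $U_j$ hold because $n\le g(n)\le(n\vee b_r)+\eta^{-1}$ for
$n\ge a_r$.

If $z_j=1$, no transition changes $U_j$, including the one that switches the
queue on. Thus $\cll U_j=0$ and $\cll q_j=\lambda^r_j$, which gives
\eqref{eq:U1}. Since $q_j<b_r$, \eqref{eq:U2} follows from \eqref{eq:under}.

If $z_j=0$ and $q_j=n$, an arrival or departure of type $j$ takes $U_j$ from
$g(n)$ to $g(n\pm1)$. This includes the departure that switches the queue off,
because $g(a_r-1)=g(b_r)$. As $|g'|\le1$, the change is at most one. Put
$\phi(n)\doteq g(n)-n$ and $p\doteq(1+e^{\eta(2n+1-a_r-b_r)})^{-1}$. Then
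\[
\phi(n\pm1)-\phi(n)=\frac1\eta\log\big(1+p(e^{\mp2\eta}-1)\big)
\le\frac p\eta\,(e^{\mp2\eta}-1),
\]
and therefore
\[
\cll(U_j-q_j)\le\frac p\eta\,(e^{2\eta}-1)\,\mu^r_j\,
\big(y_j-e^{-2\eta}\varrho^r_j\big).
\]
For $n<b_r$ the right side is nonpositive by \eqref{eq:under}. For $n\ge b_r$
we have $p\le\eps_r$. This proves \eqref{eq:U1}, and adding
$\cll q_j=\lambda^r_j-\mu^r_jy_j$ gives \eqref{eq:U2}.
\end{proof}

\subsection{Uniform moment and holding cost estimates}

\begin{lemma}\label{lem:drift}
Let $X$ be a Markov chain with generator $\cll$, total jump rate at most $R$
and a deterministic initial state. Let $F\ge0$ be a function that changes by at
most $D$ in any transition. Suppose that $\cll F\le-\eps$ on $\{F>\ell\}$,
where $\ell\ge0$ and $0<\eps\le1$. Choose $c>0$ with $cRD^2e^{cD}\le1$ and put
$\gamma\doteq c\eps$. Then, for all $t\ge0$,
\[
E\big[(F(X(t))-\ell)_+^2\big]\le
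\frac2{\gamma^2}\Big(2+e^{\gamma(F(X(0))-\eps t/2)}\Big).
\]
\end{lemma}

\begin{proof}
The function $\psi(u)\doteq\cosh(\gamma(u-\ell)_+)$ is $C^1$, and $\psi'=0$ on
$(-\infty,\ell]$. It satisfies $\gamma(\psi-1)\le\psi'\le\gamma\psi$ and, away
from $\ell$, $0\le\psi''\le\gamma^2\psi$. In particular
$\psi(u+v)\le e^{\gamma D}\psi(u)$ for $|v|\le D$. For $V\doteq\psi(F)$,
Taylor's formula gives
\[
\cll V\le\psi'(F)\,\cll F+\tfrac12RD^2e^{\gamma D}\gamma^2V
\le-\gamma\eps(V-1)+\tfrac12\gamma\eps V=\gamma\eps\,(1-V/2).
\]
Dynkin's formula applies, since the number of jumps by time $t$ is dominated by
a Poisson variable. Hence $EV(X(t))\le2+e^{-\gamma\eps t/2}V(X(0))$. Finally,
$V\le e^{\gamma F}$ and $u^2\le2\cosh u$.
\end{proof}

\begin{proposition}\label{prop:est}
There is a constant $t_0$ such that the following hold.
\begin{enumerate}
\item[(a)] $E|\hat Q^r(t)|^2\lesssim1$ for all $t\ge0$.
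\item[(b)] $E\Psi(\hat Q^r(t))\lesssim b_r/r$ for all $t\ge t_0/r$.
\item[(c)] $E\int_s^{s+t}\cle^r_j(u)\,du\lesssim b_r+t\eps_r$ for all
$s,t\ge0$ and $j\in\NN_J$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $A\subset\NN_J$ let $F_A\doteq\sum_{j\in A}U_j/\mu^r_j$, and let
$\ell_r\doteq(b_r+\eta^{-1})\sum_{j=1}^J1/\mu^r_j\lesssim b_r$. By Lemma
\ref{lem:U}, the jumps of $F_A$ are bounded uniformly in $r$,
$F_A(X^r(0))\lesssim r$, and
\begin{equation}\label{eq:FA}
\cll F_A\le\sum_{j\in A}(\varrho^r_j-y_j)+O(\eps_r),\qquad
F_A>\ell_r\ \Longrightarrow\ A\cap\sigma\ne\emptyset .
\end{equation}

(a) Take $F=F_{R_i}$. If $F>\ell_r$, then $i\in\varpi$, and Lemma
\ref{lem:rates}(b) gives
\[
\cll F\le-v^r_i/r+O(\eps_r)\le-v^*_i/(2r).
\]
Apply Lemma \ref{lem:drift} with $\eps=v_i^*/(2r)$. Then $\gamma$ is a constant
multiple of $1/r$, so $\gamma F(X^r(0))\lesssim1$ and
$EF(X^r(t))^2\lesssim\ell_r^2+r^2\lesssim r^2$ for all $t$. This proves (a),
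because $q_j\le\mu^r_jF_{R_i}$ for $j\in R_i$.

(b) Let $F$ be either $F_{\{j\}}$ with $j\in\cls^p$, or
$\min_{i\in N_{\rho(k)}}F_{\zeta^k_i}$ with $k\in\NN_m$, and suppose that
$F>\ell_r$. In the first case $j$ is stocked, so $\cll F\le-\delta+o(1)$. In
the second case $\rho(k)$ is outranked, by \eqref{eq:FA}. If $i$ attains the
minimum at the current state, then $F\le F_{\zeta^k_i}$ everywhere with
equality at that state. So Lemma \ref{lem:rates}(c) gives
$\cll F\le\cll F_{\zeta^k_i}\le-2\nu+o(1)$. The $o(1)$ terms are uniform in the
state. Thus in both cases Lemma \ref{lem:drift} applies with
$\eps=\nu\wedge1$. Choose $t_0$ such that $t_0r\ge2F(X^r(0))/\eps$ for all
these $F$. Then $EF(X^r(r^2t))\le\ell_r+\sqrt6/\gamma\lesssim b_r$ for
$t\ge t_0/r$. Since $\Psi(q)$ is at most a constant times the sum of these
functions $F$, (b) follows.

(c) Apply Dynkin's formula on $[s,s+t]$ to $U_j-q_j$, which lies between $0$
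and $b_r+\eta^{-1}$, and use \eqref{eq:U1}.
\end{proof}

\section{Diffusion Approximation}\label{sec:diff}

Consider the martingales
\[
\hat Y^r_j(t)\doteq\hat Q^r_j(t)-\hat q^r_j
-\frac1r\int_0^{r^2t}\big(\lambda^r_j-\mu^r_jx_j(u)\big)\,du .
\]
For $s\ge0$ put $\xi^r_s(t)\doteq G^r(\hat Y^r(s+t)-\hat Y^r(s))-v^rt$. Then,
for $0\le\tau\le t$,
\begin{equation}\label{eq:W}
\hat W^r(s+t)=\hat W^r(s+\tau)+\xi^r_s(t)-\xi^r_s(\tau)
+\frac1r\int_{r^2(s+\tau)}^{r^2(s+t)}\big(C-Kx(u)\big)\,du .
\end{equation}

We use the martingale functional central limit theorem in the following form
\cite[Theorem 7.1.4]{EK}, \cite[Theorem 2.1]{Whi}. Suppose that a sequence of
square integrable vector martingales, started at $0$, has jumps bounded by
constants tending to $0$. Suppose also that the predictable covariation
matrices are continuous and converge in probability to $t\Sigma_0$ for each
$t$. Then the martingales converge in law to a driftless Brownian motion with
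covariance matrix $\Sigma_0$.

\begin{lemma}\label{lem:clt}
We have $E|\xi^r_s(t)+v^rt|^2\lesssim t$. For every sequence $s_r\ge0$, the
processes $\xi^r_{s_r}$ converge in law to $\xi$.
\end{lemma}

\begin{proof}
The $\hat Y^r_j$ have jumps of size $1/r$ and no common jumps, so they are
orthogonal. Also
\[
\langle\hat Y^r_j\rangle(t)
=\frac1{r^2}\int_0^{r^2t}\big(\lambda^r_j+\mu^r_jx_j(u)\big)\,du
=2\lambda^r_jt-\frac1r\big(\hat Q^r_j(t)-\hat q^r_j-\hat Y^r_j(t)\big).
\]
The first expression gives the moment bound. That bound applies equally to the
increments of $\hat Y^r_j$, so the second expression and Proposition
\ref{prop:est}(a) show that the increment of $\langle\hat Y^r_j\rangle$ over
$[s_r,s_r+t]$ tends to $2\lambda_jt$ in $L^1$. Now apply the theorem just
quoted to $\hat Y^r(s_r+\cdot)-\hat Y^r(s_r)$, and use $G^r\to G$ and
$v^r\to v^*$.
\end{proof}

\begin{proposition}\label{prop:approx}
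Let $Z^r_s\doteq\Gamma(\hat W^r(s)+\xi^r_s)$. Then $E|Z^r_s(t)|^2\lesssim1$ for
all $s,t\ge0$. For each $t>0$,
\[
\lim_{r\to\infty}\ \sup_{s\ge0}\
E\big|h\cdot\hat Q^r(s+t)-\clc(Z^r_s(t))\big|=0 .
\]
\end{proposition}

\begin{proof}
Since $\hat W^r\ge0$ and $Kx\le C$, \eqref{eq:W} and \eqref{eq:Gamma} give
$0\le Z^r_s(t)\le\hat W^r(s+t)$. The moment bound now follows from Proposition
\ref{prop:est}(a).

For a bound in the other direction, fix $i$. Let $\tau$ be the supremum of
those $u\in[0,t]$ for which $i\notin\varpi$ at time $r^2(s+u)$, with $\tau=0$
if there are none. If there is such a $u$, every queue in $R_i$ has length at
most $b_r$ at time $r^2(s+\tau)$, so $\hat W^r_i(s+\tau)\lesssim b_r/r$. In
either case \eqref{eq:Gamma} gives
\[
\hat W^r_i(s+\tau)+\xi^r_{s,i}(t)-\xi^r_{s,i}(\tau)\le Z^r_{s,i}(t)+O(b_r/r).
\]
Between the times $r^2(s+\tau)$ and $r^2(s+t)$ we have $i\in\varpi$, so that
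$C_i-(Kx)_i=\sum_{j\in R_i}y_j\cle^r_j$ by Lemma \ref{lem:rates}(b). Hence, by
\eqref{eq:W} and Proposition \ref{prop:est}(c),
\[
E|\hat W^r(s+t)-Z^r_s(t)|\lesssim\frac{b_r}r
+\frac1r\sum_{j=1}^JE\int_{r^2s}^{r^2(s+t)}\cle^r_j(u)\,du
\lesssim\frac{b_r}r+t\,r\eps_r .
\]
For $t\ge t_0/r$, Lemma \ref{lem:cost} and Proposition \ref{prop:est}(a),(b)
give
\[
E\big|h\cdot\hat Q^r(s+t)-\clc(\hat W^r(s+t))\big|
\lesssim\frac{b_r}r+|G^r-G| .
\]
Both bounds tend to zero, and $\clc$ is Lipschitz.
\end{proof}

The last lemma, which is needed only for Theorem \ref{thm:erg}, says that the
Skorohod map forgets its initial condition.

\begin{lemma}\label{lem:forget}
Let $w$ be a random vector in $\RR^I_+$ and $f$ a c\`adl\`ag process with
$f(0)=0$, not necessarily independent. Suppose that, for a constant $L$ and a
vector $v$ with $\min_iv_i\ge1/L$, we have $E|w|^2\le L$ and
$E|f(t)+vt|^2\le Lt$ for all $t$. Then
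\[
E|\Gamma(w+f)(t)-\Gamma(f)(t)|\lesssim t^{-1/2},\qquad t>0,
\]
with a constant that depends only on $L$ and $I$.
\end{lemma}

\begin{proof}
By \eqref{eq:Gamma}, the $i$-th coordinate of the difference lies between $0$
and $w_i1_{\{w_i+f_i(t)>0\}}$. Chebyshev's inequality gives
$P(w_i+f_i(t)>0)\le1\wedge\big(2L^3(1+t)/t^2\big)\lesssim1/t$. Now use the
Cauchy--Schwarz inequality.
\end{proof}

\section{Proofs of Theorems \ref{thm:erg} and \ref{thm:disc}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:erg}]
For $T>0$ define the functional
\[
\Phi_T(f)\doteq\Big|\frac1T\int_0^T\clc(\Gamma(f)(t))\,dt-\HGI_E\Big| ,
\]
which is continuous for the supremum norm on $[0,T]$. We first check that
\begin{equation}\label{eq:ergRBM}
\lim_{T\to\infty}E\Phi_T(\xi)=0 .
\end{equation}
Following Loynes \cite{Loy}, extend $\xi$ to a two-sided Brownian motion with
drift and put $\check W(t)\doteq\sup_{-\infty<u\le t}(\xi(t)-\xi(u))$. Each
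coordinate of $\check W(t)$ is exponentially distributed, because $v^*>0$. The
process $\check W$ is stationary and ergodic, being a shift equivariant
function of the increments of $\xi$. On $[0,\infty)$ it equals
$\Gamma(\check W(0)+\xi)$, and $\check W(0)$ is independent of
$(\xi(t))_{t\ge0}$. So $\check W(0)$ has law $\pi$, and the ergodic theorem
gives $T^{-1}\int_0^T\clc(\check W(t))\,dt\to\HGI_E$ in $L^1$. By Lemma
\ref{lem:forget} we may replace $\check W$ by $\Gamma(\xi)$, which proves
\eqref{eq:ergRBM}.

Now fix $T$, and let
\[
\Delta_r(T)\doteq\sup_{s\ge0}
E\Big|\frac1T\int_0^Th\cdot\hat Q^r(s+t)\,dt-\HGI_E\Big| .
\]
Choose $s_r$ attaining this supremum to within $1/r$. By Proposition
\ref{prop:approx} and bounded convergence, replacing $h\cdot\hat Q^r(s_r+t)$ by
$\clc(Z^r_{s_r}(t))$ changes the expectation by $o(1)$. Lemma \ref{lem:forget}
applies to $w=\hat W^r(s_r)$ and $f=\xi^r_{s_r}$, by Proposition
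\ref{prop:est}(a) and Lemma \ref{lem:clt}. So replacing $Z^r_{s_r}$ by
$\Gamma(\xi^r_{s_r})$ changes the expectation by a further $O(T^{-1/2})$.
Finally $E\Phi_T(\xi^r_{s_r})\to E\Phi_T(\xi)$ by Lemma \ref{lem:clt}; here
uniform integrability holds because
$0\le\Gamma(\xi^r_{s_r})\le Z^r_{s_r}$. Thus
$\limsup_r\Delta_r(T)\le E\Phi_T(\xi)+O(T^{-1/2})$, and
\begin{equation}\label{eq:Delta}
\lim_{T\to\infty}\limsup_{r\to\infty}\Delta_r(T)=0 .
\end{equation}

Cut $[0,t]$ into blocks of length $T$ and a shorter remainder. Bounding the
remainder by Proposition \ref{prop:est}(a), we obtain
\[
E\Big|\frac1t\int_0^th\cdot\hat Q^r(u)\,du-\HGI_E\Big|\le\Delta_r(T)+O(T/t).
\]
Taking $t=t_r$ and using \eqref{eq:Delta} gives the first assertion. Letting
$t\to\infty$ with $r$ fixed gives $|J^r_E(B^r,q^r)-\HGI_E|\le\Delta_r(T)$, and
the second assertion follows from \eqref{eq:Delta} as well.
\end{proof}

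\begin{proof}[Proof of Theorem \ref{thm:disc}]
Fix $t>0$. By Lemma \ref{lem:clt} and the continuity of $\Gamma$, the vectors
$Z^r_0(t)=\Gamma(G^r\hat q^r+\xi^r_0)(t)$ converge in law to
$\check W^{Gq_0}(t)$. They are bounded in $L^2$ and $\clc$ is Lipschitz, so
Proposition \ref{prop:approx} gives
\[
E[h\cdot\hat Q^r(t)]\to E\,\clc(\check W^{Gq_0}(t)).
\]
By Proposition \ref{prop:est}(a) the left side is bounded uniformly in $r$ and
$t$. Multiply by $e^{-\theta t}$, integrate, and apply dominated convergence.
\end{proof}

\end{document}
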